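\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Blow-up and global existence for the $\mu$-equations]
{Blow-up and global existence for the $\mu$-equations on tensor densities of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the periodic Cauchy problem for $m_t+um_x+\lambda u_xm=0$, $m=\mu(u)-u_{xx}$, for every real weight $\lambda$. For $\lambda>1$ and data in $H^s$, $s>3/2$, we prove that the solution blows up if and only if the initial momentum changes sign, and we bound the lifespan explicitly. This criterion was known in the integrable cases $\lambda=2,3$. For $-1\le\lambda\le1$ we show that all $H^s$ solutions are global precisely when $s\ge5/2-\lambda$. For $\lambda<-1$ the sign criterion holds if the zeros of the momentum are simple, and it can fail at zeros of order $|\lambda|$ or more. Thus a generic smooth solution blows up if and only if $|\lambda|>1$ and its momentum changes sign.
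\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For several one-dimensional equations that transport a momentum density, it is the sign of the initial momentum, and not its size, that decides whether a solution exists forever. The model result is McKean's theorem for the Camassa-Holm equation \cite{McK}. Its analogue for the Degasperis-Procesi equation on the line was obtained very recently in \cite{LYY}. In this paper we consider the same question for the $\mu$-equations of Lenells, Misio\l ek and T\i\u{g}lay \cite{LMT},
\begin{equation}\label{eq}
m_t+um_x+\lambda u_xm=0,\qquad m=\mu(u)-u_{xx},\qquad \mu(u)=\int_0^1u\,dx,
\end{equation}
where $x\in S^1=\R/\mathbb Z$ and $\lambda\in\R$. The momentum $m$ is transported as a tensor density of weight $\lambda$. The weights $\lambda=2$ and $\lambda=3$ give the integrable $\mu$CH and $\mu$DP equations \cite{KLM,LMT}.

It is proved in \cite[Section 5]{LMT} that \eqref{eq} is locally wellposed in $H^s$ for $s>3/2$, that solutions are global if $\lambda>0$, $s>3$ and the initial momentum $m_0$ has one sign, and that nontrivial smooth solutions of $\mu$DP with zero mean blow up. Further sufficient conditions for blow-up of $\mu$CH and $\mu$DP were found in \cite{FLQ,GLZ}. The closest result to ours is due to Preston \cite{P}: if $\lambda\in\{2,3\}$ and $u_0\in C^2$, then the solution is global if and only if $m_0$ does not change sign. He leaves the other weights open, because his method then requires a bound on $\int u_x^2\,dx$ which is not available. When $\mu(u)=0$, equation \eqref{eq} is the generalized Proudman-Johnson equation. It can be integrated explicitly, and Sarria and Saxton \cite{SS1,SS2} showed how its blow-up depends on $\lambda$ and on the shape of $u_0'$ near its extrema.

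We treat all real weights, with no restriction on the mean. The results are summarized in Table \ref{table}. In particular, for an open and dense set of smooth initial data,
\[
\text{the solution blows up}\quad\Longleftrightarrow\quad |\lambda|>1\ \text{ and $m_0$ changes sign.}
\]
No genericity assumption is needed when $\lambda\ge-1$, whereas for $\lambda<-1$ it cannot be dropped.

\begin{table}[ht]
\begin{tabular}{c|c|c}
Weight & Initial data & Blow-up occurs\\ \hline
$\lambda>1$ & $H^s$, $s>3/2$ & iff $m_0$ changes sign\\
$-1\le\lambda\le1$ & $H^s$, $s>3/2$, $s\ge5/2-\lambda$ & never\\
$-1\le\lambda<1$ & $H^s$, $3/2<s<5/2-\lambda$ & for some data\\
$\lambda<-1$ & smooth, zeros of $m_0$ simple & iff $m_0$ changes sign\\
$\lambda<-1$ & smooth, zeros of $m_0$ of order $\ge|\lambda|$ & never
\end{tabular}
\medskip
\caption{Blow-up for the family \eqref{eq}.}\label{table}
\end{table}

In Section \ref{sec:lag} we derive two identities for time integrals of the Jacobian of the flow. They hold for all $H^s$ solutions and replace energy estimates throughout. In Section \ref{sec:big} we prove the sign criterion for $\lambda>1$, together with a lifespan bound whose constant is optimal. In Section \ref{sec:mid} we obtain a necessary condition for blow-up when $\lambda<1$ and deduce the sharp Sobolev threshold for $-1\le\lambda\le1$. Section \ref{sec:neg} deals with $\lambda<-1$; one estimate needed there is proved in the appendix.

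Our classification of smooth data is incomplete in one case: $\lambda<-1$, and certain distinguished zeros of $m_0$ are of two competing types. We show by example that the orders of the zeros do not determine the outcome in that case.

The Lagrangian formula \eqref{phix} from which we start is equivalent to the conservation of angular momentum in Preston's solar model \cite{P}. Equations of Liouville type, such as \eqref{liou}, were used to prove blow-up for other Euler-Arnold equations in \cite{BPV}. For zero mean, the thresholds in Sections \ref{sec:mid} and \ref{sec:neg} agree with those found in \cite{SS2}.

\section{The $\mu$-equations in Lagrangian variables}\label{sec:lag}

\subsection{Local theory and conventions}
For data of low regularity, \eqref{eq} is understood in the form
\begin{equation}\label{weak}
u_t+uu_x+\partial_x(\mu-\partial_x^2)^{-1}\Big(\lambda\mu(u)u+\frac{3-\lambda}{2}u_x^2\Big)=0,\qquad u(0)=u_0 .
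\end{equation}
We use the local theory of \cite[Theorem 5.5]{LMT} in the following form.\footnote{In \cite{LMT} the weight is an integer. It enters \eqref{weak} only as a coefficient, and its integrality plays no role in the local theory.}

\begin{theorem}[Local wellposedness]\label{lwp}
Let $s>3/2$ and $u_0\in H^s(S^1)$. Then \eqref{weak} has a unique maximal solution $u\in C([0,T),H^s)\cap C^1([0,T),H^{s-1})$. If $T<\infty$, then $\|u(t)\|_{C^1}$ is unbounded on $[0,T)$; in particular, $T$ is independent of $s$ and smooth data give smooth solutions. For each $T'<T$ the map $u_0\mapsto u\in C([0,T'],H^s)$ is defined and continuous near $u_0$.
\end{theorem}

From now on $u_0\in H^s$ with $s>3/2$, and $T$ is the maximal time. Blow-up means that $T<\infty$. The mean $\sigma=\mu(u)$ is conserved, so a bound on $\|u_x\|_\infty$ suffices to continue the solution. The symmetry $u(t,x)\mapsto-u(t,-x)$ reverses the sign of $\sigma$, and \emph{we always assume that $\sigma\ge0$}. We write
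\[
p=1-\lambda,\qquad M(x)=\sigma x-u_0'(x).
\]
The function $M$ is a continuous primitive of $m_0$, and $M(x+1)=M(x)+\sigma$. We say that $m_0$ \emph{changes sign} if it is neither nonnegative nor nonpositive as a distribution. Since $\sigma\ge0$, this happens exactly when $M$ fails to be nondecreasing. The failure is measured by the continuous periodic functions
\[
d_-(x)=\max_{y\le x}M(y)-M(x),\qquad d_+(x)=M(x)-\min_{y\ge x}M(y).
\]
The letters $c$ and $C$ denote positive constants independent of $t$ and $x$.

\subsection{Two identities}
Let $\xi$ be the flow of $u$, so that $\xi_t=u\circ\xi$ and $\xi(0,x)=x$. Put $\rho=\xi_x$ and $w=u_x\circ\xi$. Then $(\log\rho)_t=w$ and $\int_0^1\rho\,dx=1$. For smooth solutions \eqref{eq} gives
\begin{equation}\label{transport}
(m\circ\xi)\,\rho^\lambda=m_0 ,
\end{equation}
and therefore
\begin{equation}\label{liou}
(\log\rho)_{tx}=w_x=\sigma\rho-m_0\rho^{p}.
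\end{equation}
For $0<t<T$ define
\[
a=\int_0^t\rho\,d\tau,\qquad b=\int_0^t\rho^p\,d\tau,\qquad \bar a=\frac1b\int_0^ta\rho^p\,d\tau,
\]
and
\[
\beta=\frac1b,\qquad h=-\beta_t=\rho^p\beta^2 .
\]
These functions are positive, continuous and periodic in $x$. Since $\bar a$ is an average of the earlier values of $a$, and $\rho$ has mean one, we have
\begin{equation}\label{basic}
0<\bar a<a,\qquad \bar a_t=(a-\bar a)\frac h\beta>0,\qquad \int_0^1a\,dx=t .
\end{equation}

\begin{lemma}\label{ident}
For $0<t<T$ and $x\le y$,
\begin{align}
\beta(t,y)-\beta(t,x)&=\frac p2\big(M(y)-M(x)\big)-p\sigma\int_x^y\bar a\beta\,dz,\label{I1}\\
\log h(t,y)-\log h(t,x)&=p\sigma\int_x^y(a-2\bar a)\,dz.\label{I2}
\end{align}
Consequently, for all $x,y\in S^1$,
\begin{equation}\label{harnack}
h(t,y)\le e^{|p|\sigma t}\,h(t,x).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $u_0$ is smooth. Integrating \eqref{liou} in time gives
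\begin{equation}\label{phix}
(\log\rho)_x=\sigma a-m_0b .
\end{equation}
Since $b_t=\rho^p$, it follows that
\[
b_x=p\int_0^t(\sigma a-m_0b)\rho^p\,d\tau=p\sigma\bar ab-\frac p2m_0b^2 .
\]
Hence
\begin{equation}\label{betax}
\beta_x=\frac p2m_0-p\sigma\bar a\beta ,
\end{equation}
which is \eqref{I1}. In the derivative of $\log h$ the momentum cancels:
\[
(\log h)_x=p(\sigma a-m_0b)+pm_0b-2p\sigma\bar a=p\sigma(a-2\bar a).
\]
This is \eqref{I2}.

For general $u_0$ we mollify the data. By Theorem \ref{lwp} the smooth solutions converge to $u$ in $C([0,t],C^1)$. Thus $\xi$, $\rho$ and $M$ converge locally uniformly, and both identities pass to the limit. Finally, \eqref{harnack} follows from \eqref{I2} and \eqref{basic}, because $|a-2\bar a|\le a$.
\end{proof}

\subsection{The profile at the blow-up time}
The next lemma shows that $\beta$ detects blow-up.

\begin{lemma}\label{profile}
Let $\lambda\ne1$ and $T<\infty$. As $t\nearrow T$, the function $\beta(t,\cdot)$ decreases uniformly to a continuous function $\beta_T\ge0$, and $\beta_T$ has a zero. If $K=e^{|p|\sigma T}$ and $\varepsilon(t)=\beta(t,0)-\beta_T(0)$, then
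\begin{equation}\label{unif}
\beta(t,x)\le\beta_T(x)+K\varepsilon(t).
\end{equation}
\end{lemma}

\begin{proof}
The pointwise limit exists by monotonicity, and $\beta(t,x)-\beta_T(x)=\int_t^Th(\tau,x)\,d\tau$. Hence \eqref{harnack} gives \eqref{unif} and uniform convergence.

Suppose that $\beta_T$ has no zero. Then $c\le\beta\le C$ for $T/2\le t<T$. At each such time $\rho=1$ at some point, and there $h=\beta^2$. By \eqref{harnack}, $h$ is bounded. Now $(\log h)_t=pw-2h/\beta$, so differentiating \eqref{I2} in time yields
\[
w(t,y)-w(t,x)=\sigma\int_x^y\Big(\rho-2(a-\bar a)\frac h\beta\Big)dz+\frac2p\Big(\frac h\beta(t,y)-\frac h\beta(t,x)\Big).
\]
By \eqref{basic} the right-hand side is bounded for $x\le y\le x+1$. Since $u_x(t,\cdot)$ has a zero, $u_x$ is bounded. This contradicts $T<\infty$.
\end{proof}

At a zero of $\beta_T$ we have $\int_0^T\rho^p\,dt=\infty$. Along the corresponding trajectory, $u_x$ is therefore unbounded below if $\lambda>1$ and unbounded above if $\lambda<1$.

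\subsection{Two known cases}
We record two known facts in the generality that we need. The first uses the argument of \cite{KLM,LMT}. The second is the formula of Sarria and Saxton \cite{SS1,SS2} in our variables.

\begin{proposition}\label{onesign}
For any $\lambda\in\R$, if $m_0$ does not change sign, then $T=\infty$.
\end{proposition}

\begin{proof}
Here $m_0\ge0$. For smooth data \eqref{transport} gives $m\ge0$, so
\[
\|u_x\|_\infty\le\int_0^1|u_{xx}|\,dx\le\int_0^1(\sigma+m)\,dx=2\sigma .
\]
Convolution with a nonnegative mollifier preserves $\sigma$ and the sign of $m_0$. By continuous dependence the same bound holds for $H^s$ data.
\end{proof}

\begin{proposition}\label{zeromean}
Let $\lambda\ne1$, $\sigma=0$ and $D=\frac p2M-\min\big(\frac p2M\big)$. Then
\begin{equation}\label{Tzero}
T=\int_0^\infty\Big(\int_0^1\big(r+D(x)\big)^{-2/p}dx\Big)^pdr .
\end{equation}
\end{proposition}

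\begin{proof}
By \eqref{I1} we have $\beta=r(t)+D(x)$, where $r>0$, $r(0+)=\infty$ and $r'=-h$. Since $\rho=h^{1/p}\beta^{-2/p}$ has mean one,
\[
-r'\Big(\int_0^1(r+D)^{-2/p}dx\Big)^p=1 .
\]
Thus $t$ equals the integral in \eqref{Tzero} taken over $(r(t),\infty)$. If $T=\infty$, the full integral diverges. If $T<\infty$, then $r(t)\to0$ by Lemma \ref{profile}.
\end{proof}

\section{The Cauchy problem for $\lambda>1$}\label{sec:big}

For $\lambda>1$ the sign criterion holds in every space covered by Theorem \ref{lwp}, even when $m_0$ is only a distribution.

\begin{theorem}[Sign criterion]\label{thm:big}
Let $\lambda>1$, $s>3/2$ and $u_0\in H^s(S^1)$. The solution is global if and only if $m_0$ does not change sign. If $m_0$ changes sign, then
\begin{equation}\label{life}
T\le\frac2{\lambda-1}\Big(\int_0^1d_-^{\,1/(\lambda-1)}dx\Big)^{1-\lambda}<\infty .
\end{equation}
For each $\lambda>1$ the constant $2/(\lambda-1)$ is the best possible.
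\end{theorem}

\begin{proof}
By Proposition \ref{onesign} we may assume that $m_0$ changes sign, so that $d_-\not\equiv0$. Put $q=\lambda-1=-p>0$. For $y\le x$, identity \eqref{I1} reads
\[
\beta(t,x)=\beta(t,y)+\frac q2\big(M(y)-M(x)\big)+q\sigma\int_y^x\bar a\beta\,dz .
\]
The first and last terms on the right are nonnegative. Hence $\beta\ge\frac q2d_-$ for all $t<T$.

H\"older's inequality in time gives
\[
t=\int_0^t\rho^{q/\lambda}\rho^{-q/\lambda}\,d\tau\le a^{q/\lambda}b^{1/\lambda},
\]
that is, $a\ge t^{1+1/q}\beta^{1/q}$. Integrating over the circle and using \eqref{basic}, we obtain
\[
t\ge t^{1+1/q}\Big(\frac q2\Big)^{1/q}\int_0^1d_-^{\,1/q}\,dx\qquad(0<t<T).
\]
This proves \eqref{life}.

To see that the constant is optimal, take a sequence of smooth data with zero mean such that $\min u_0'=-1$, $|u_0'|\le1$ and $u_0'\to0$ almost everywhere. Then $d_-=1+u_0'$ and $D=\frac q2d_-$. The right-hand side of \eqref{life} tends to $2/q$. By \eqref{Tzero} and Fatou's lemma,
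\[
\liminf T\ge\int_0^\infty\Big(r+\frac q2\Big)^{-2}dr=\frac2q. \qedhere
\]
\end{proof}

\section{The Cauchy problem for $-1\le\lambda\le1$}\label{sec:mid}

\subsection{A necessary condition for blow-up}
When $\lambda<1$, blow-up requires a sufficiently narrow well in the graph of $M$. We call a point $x$ \emph{exposed} if $d_+(x)=0$, that is, if $M(y)\ge M(x)$ for all $y>x$. For $\varepsilon>0$ let $\ell(x,\varepsilon)$ be the supremum of the lengths of the intervals that contain $x$, have length at most one, and on which $M\le M(x)+\varepsilon$.

\begin{proposition}\label{nec}
Let $\lambda<1$ and $T<\infty$. Then every zero $x_*$ of $\beta_T$ is exposed and satisfies
\begin{equation}\label{osgood}
\int_0^1\frac{\ell(x_*,\varepsilon)^{p}}{\varepsilon^2}\,d\varepsilon<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $K$ and $\varepsilon(t)$ be as in Lemma \ref{profile}, and let $V(\varepsilon)$ be the measure of $\{x\in S^1:\beta_T(x)\le\varepsilon\}$. On the set where $\beta_T\le\varepsilon(t)$, inequalities \eqref{unif} and \eqref{harnack} give $\beta\le(1+K)\varepsilon(t)$ and $h\ge|\varepsilon'(t)|/K$. Since $p>0$,
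\[
1=\int_0^1\Big(\frac h{\beta^2}\Big)^{1/p}dx\ge V(\varepsilon(t))\Big(\frac{|\varepsilon'(t)|}{K(1+K)^2\varepsilon(t)^2}\Big)^{1/p}.
\]
We raise this to the power $p$ and integrate over $(0,T)$. As $\varepsilon(t)$ decreases from $\infty$ to $0$, we get
\begin{equation}\label{V}
\int_0^\infty\frac{V(\varepsilon)^p}{\varepsilon^2}\,d\varepsilon\le K(1+K)^2\,T .
\end{equation}

It remains to compare $V$ with $\ell$. By \eqref{basic}, $p\sigma\bar a$ increases as $t\nearrow T$ to a function $\gamma\ge0$ with $\int_0^1\gamma\,dx\le p\sigma T$. Passing to the limit in \eqref{I1} gives
\begin{equation}\label{limit}
\beta_T(y)-\beta_T(x)=\frac p2\big(M(y)-M(x)\big)-\int_x^y\gamma\beta_T\,dz,\qquad x\le y .
\end{equation}
For $y\ge x_*$ this implies
\[
0\le\beta_T(y)\le\frac p2\big(M(y)-M(x_*)\big),
\]
so $x_*$ is exposed. Now let $I\ni x_*$ be an interval of length at most one on which $M\le M(x_*)+\varepsilon$. On the part of $I$ to the right of $x_*$ we have just seen that $\beta_T\le p\varepsilon/2$. On the part to the left, \eqref{limit} gives
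\[
\beta_T(y)\le\frac{p\varepsilon}2+\int_y^{x_*}\gamma\beta_T\,dz ,
\]
and Gronwall's inequality yields $\beta_T\le pK\varepsilon/2$. Hence $\ell(x_*,\varepsilon)\le V(pK\varepsilon/2)$, and \eqref{osgood} follows from \eqref{V}.
\end{proof}

\subsection{Global solutions}
For smooth data and $0\le\lambda\le1$, global existence already follows from the conservation of $\|m\|_{L^{1/\lambda}}$, cf.\ \cite[Proposition 4.1]{LMT}. Proposition \ref{nec} allows us to reach $\lambda=-1$ and the exact regularity threshold.

\begin{theorem}[Sharp Sobolev threshold]\label{thm:mid}
Let $-1\le\lambda\le1$ and $s>3/2$. The solution is global for every $u_0\in H^s(S^1)$ if and only if $s\ge5/2-\lambda$.
\end{theorem}

\begin{proof}
If $\lambda=1$, then \eqref{liou} reads $w_x=\sigma\rho-m_0$. Integrating in $x$ and starting from a zero of $w$, we get $\|u_x\|_\infty\le2\sigma+2\|u_0'\|_\infty$. This bound extends to $H^s$ data by approximation, so $T=\infty$.

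Now let $0<p\le2$ and $s\ge3/2+p$. Put $L(\delta)=(\log(1/\delta))^{1/2}$. If $f\in H^{1/2+\theta}(S^1)$ with $0<\theta\le1$, and $\delta=|y-x|\le1/2$, then the Cauchy-Schwarz inequality for the Fourier series of $f$ gives
\[
|f(y)-f(x)|\le C\Big(\sum_{n\ge1}n^{-1-2\theta}\min(1,n^2\delta^2)\Big)^{1/2}\le C\delta^\theta L(\delta).
\]
We claim that, for $y$ near $x$ and on at least one side of $x$,
\begin{equation}\label{modulus}
M(y)-M(x)\le C\delta^pL(\delta).
\end{equation}
If $p\le1$, take $f=u_0'$ and $\theta=p$. If $p>1$, take $f=m_0$ and $\theta=p-1$. This gives $M(y)-M(x)\le m_0(x)(y-x)+C\delta^pL(\delta)$, and we choose the side on which the linear term is nonpositive.

By \eqref{modulus}, $\ell(x,\varepsilon)^p\ge c\,\varepsilon/L(\varepsilon)$ for small $\varepsilon$. The integral of $1/(\varepsilon L(\varepsilon))$ diverges at zero, so no point satisfies \eqref{osgood}. Lemma \ref{profile} and Proposition \ref{nec} then show that $T=\infty$.

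Finally, let $3/2<s<3/2+p$. We use data of the kind studied in \cite{SS2}. Choose $\alpha\in(s-3/2,p)$, and let $u_0$ be the periodic function with zero mean such that $u_0'=\mathrm{const}-|\sin\pi x|^\alpha$. The Fourier coefficients of $u_0'$ are $O(|n|^{-1-\alpha})$, so $u_0\in H^s$. In \eqref{Tzero} we have $D=\frac p2|\sin\pi x|^\alpha$. Choose $\theta$ with $1/p<\theta<\min(1/\alpha,2/p)$. Then
\[
(r+D)^{-2/p}\le r^{\theta-2/p}D^{-\theta},\qquad D^{-\theta}\in L^1(S^1).
\]
The outer integrand in \eqref{Tzero} is therefore at most $\min(Cr^{p\theta-2},r^{-2})$, and $T<\infty$.
\end{proof}

\section{The Cauchy problem for $\lambda<-1$}\label{sec:neg}

In this section $u_0$ is smooth. Note that $p=|\lambda|+1>2$ when $\lambda<-1$.

\subsection{Steep zeros}
The relevant zeros of $m_0$ are the exposed ones, namely those $x$ for which $\int_x^ym_0\,dz\ge0$ for all $y>x$. If $m_0$ changes sign, there is at least one: take a point where $m_0<0$ and minimize $M$ to the right of it. We call a zero \emph{steep} if its order is an odd integer smaller than $|\lambda|$. Simple zeros are steep.

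We need one estimate on intervals where the momentum is positive.

\begin{lemma}\label{right}
Let $\lambda<-1$. Let $x_0$ be a zero of $m_0$ of order $j<|\lambda|$, and suppose that $m_0>0$ on $(x_0,y_0]$. Then
\[
b(t,x)\le C\,\frac{1+a(t,y_0)}{(x-x_0)^{j+1}},\qquad x_0<x\le y_0,\quad 0<t<T .
\]
\end{lemma}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\begin{theorem}\label{thm:neg}
Let $\lambda<-1$, let $u_0$ be smooth, and suppose that $m_0$ changes sign.
\begin{enumerate}
\item If no exposed zero of $m_0$ is steep, then the solution is global.
\item If every exposed zero of $m_0$ is steep, then the solution blows up.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $T<\infty$, and let $x_*$ be a zero of $\beta_T$. By Proposition \ref{nec}, $x_*$ is exposed and satisfies \eqref{osgood}. If $m_0(x_*)\ne0$, or if $x_*$ is a zero of finite even order, then $M\le M(x_*)$ on one side of $x_*$, and so $\ell(x_*,\varepsilon)\ge c$. If $x_*$ is a zero of order at least $|\lambda|=p-1$, possibly infinite, then $|M(y)-M(x_*)|\le C|y-x_*|^p$ near $x_*$, and so $\ell(x_*,\varepsilon)^p\ge c\,\varepsilon$. Both conclusions contradict \eqref{osgood}. Thus
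\begin{equation}\label{steep}
\text{every zero of $\beta_T$ is a steep exposed zero of $m_0$.}
\end{equation}
Since $\beta_T$ has a zero, this proves (1).

(2) The exposed zeros form a closed set, and they are isolated because they have finite order. Hence there are finitely many of them on $S^1$, say $x_1,\dots,x_N$, with orders $j_1,\dots,j_N$. Since $x_i$ is exposed and $j_i$ is odd, $m_0$ passes from negative to positive values at $x_i$.

Let $z_i$ be the first zero of $m_0$ to the right of $x_i$. It is not exposed, because $m_0>0$ immediately to its left. We can therefore choose $y_i\in(x_i,z_i)$ so that $[y_i,z_i]$ contains no exposed point.

Every exposed point $x$ lies in one of the intervals $[x_i,y_i)$, modulo one. Indeed, $m_0(x)\ge0$. If $m_0(x)=0$, then $x$ is some $x_i$. If $m_0(x)>0$, then the last zero to the left of $x$ is also exposed, so it is some $x_i$, and $x\in(x_i,y_i)$.

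We now bound $b$ on the whole circle. For $y\ge x$, identity \eqref{I1} gives $\beta(t,x)\ge\frac p2(M(x)-M(y))$. Hence
\begin{equation}\label{dplus}
\beta\ge\frac p2\,d_+ .
\end{equation}
Fix a small $\delta>0$. On $(x_i-\delta,x_i)$ we have
\[
d_+(x)\ge M(x)-M(x_i)\ge c|x-x_i|^{j_i+1}.
\]
The complement of $\bigcup_i(x_i-\delta,y_i)$ in $S^1$ is compact and contains no exposed point, so $d_+\ge c$ there. On $(x_i,y_i]$ we apply Lemma \ref{right}. With $R(t)=1+\sum_ia(t,y_i)$, these bounds give
\[
b(t,x)\le CR(t)\sum_{i=1}^N\operatorname{dist}(x,x_i)^{-j_i-1}.
\]
Since $j_i+1<p$, it follows that $\int_0^1b^{1/p}dx\le CR(t)^{1/p}$.

By H\"older's inequality, $a\le t^{1-1/p}b^{1/p}$. Integrating over the circle and using \eqref{basic}, we find $t\le Ct^{1-1/p}R(t)^{1/p}$, that is, $t\le CR(t)$. On the other hand, $b(t,y_i)\le C$ by \eqref{dplus}, so the same H\"older inequality gives $R(t)\le1+Ct^{1-1/p}$. Therefore
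\[
t\le C\big(1+t^{1-1/p}\big)\qquad(0<t<T),
\]
and $T$ is finite.
\end{proof}

For example, if $m_0=\sin^k(2\pi x)$ with $k$ odd and $k\ge|\lambda|$, then the solution is global although $m_0$ changes sign.

\subsection{Generic data}
Combining Proposition \ref{onesign} with Theorems \ref{thm:big}, \ref{thm:mid} and \ref{thm:neg}, we obtain a single statement for all weights.

\begin{corollary}
Let $\lambda\in\R$ and let $u_0$ be smooth. If $\lambda<-1$, assume that all zeros of $m_0$ are simple. Then the solution blows up if and only if $|\lambda|>1$ and $m_0$ changes sign.
\end{corollary}

The condition that all zeros be simple is open in $C^\infty(S^1)$. It is dense by Sard's theorem, because adding a constant to $u_0$ adds the same constant to $m_0$.

\subsection{Competing zeros}
Theorem \ref{thm:neg} does not cover data that have both steep and non-steep exposed zeros. We show that both outcomes occur for such data.

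Fix $\lambda<-1$ and an odd integer $k\ge|\lambda|$. Choose a smooth $m_0$ with mean $\sigma>0$ and exactly four zeros on $S^1$, with the following properties. Two of the zeros are simple, and $m_0$ passes from positive to negative values at them. At the other two, $x_1<x_2<x_1+1$, it passes from negative to positive values, and $M(x_1)=M(x_2)$. Then $M>M(x_1)$ on $(x_1,x_2)$, and the exposed zeros are exactly $x_1$ and $x_2$.

\begin{proposition}
If $x_1$ has order $1$ and $x_2$ has order $k$, then the solution is global. If $x_1$ has order $k$ and $x_2$ has order $1$, then it blows up.
\end{proposition}

\begin{proof}
In the first case, suppose that $T<\infty$. By Lemma \ref{profile} and \eqref{steep}, $\beta_T$ vanishes at $x_1$ and nowhere else on $S^1$. Since $\sigma>0$, we have $\gamma>0$ in \eqref{limit}. Hence $\beta_T(x_2)=-\int_{x_1}^{x_2}\gamma\beta_T\,dz<0$, which is impossible.

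In the second case, \eqref{transport} shows that the integral of $m(t)$ from $\xi(t,x_1)$ to $\xi(t,x_2)$ equals $\int_{x_1}^{x_2}m_0\rho^p\,dx$. This vanishes at $t=0$, where its derivative is
\[
p\int_{x_1}^{x_2}M'(x)\big(\sigma x-M(x)\big)dx=-p\sigma\int_{x_1}^{x_2}\big(M(x)-M(x_1)\big)dx<0 .
\]
Thus for small $t>0$ the point $\xi(t,x_1)$ is not exposed for $m(t)$. By \eqref{transport}, the flow preserves the zeros, their orders and the signs between them. So the only exposed zero of $m(t)$ is the simple zero $\xi(t,x_2)$, and Theorem \ref{thm:neg}(2) applies to the initial datum $u(t)$.
\end{proof}

In the two cases the signs of $m_0$, the orders of its zeros and the positions of the exposed zeros form the same cyclic pattern. No criterion based on this pattern alone can therefore cover all smooth data when $\lambda<-1$.

\appendix
\section{Proof of Lemma \ref{right}}\label{app}

We may assume that $x_0=0$, so that $y_0<1$. Put $\kappa=|\lambda|=p-1$ and $\varphi=\log\rho$. Multiplying \eqref{liou} by $\varphi_x$ and integrating in time gives\footnote{For positive momentum this is a local form of the conservation of $\int m_x^2\,m^{-2-1/\lambda}dx$, which for $\lambda=3$ is a multiple of the functional $H_{-2}$ in \cite{LMT}.}
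\begin{equation}\label{energy}
\frac12\varphi_x^2=\sigma a_x-\frac{m_0}p\,b_x .
\end{equation}
On $(0,y_0]$ define
\[
G=\frac{m_0b}p-\sigma a,\qquad n=m_0^{1/\kappa},\qquad \nu=\frac{n'}n=\frac{m_0'}{\kappa m_0}.
\]
By \eqref{phix} we have $G+\varphi_x=-\frac\kappa pm_0b$. Together with \eqref{energy}, this yields
\[
G_x=\frac{m_0'b}p-\frac12\varphi_x^2=-\nu(G+\varphi_x)-\frac12\varphi_x^2 .
\]
Consequently,
\begin{equation}\label{nG}
(nG)_x=-n\Big(\nu\varphi_x+\frac12\varphi_x^2\Big)\le\frac12n\nu^2 .
\end{equation}

On $(0,y_0]$ we have $cx^{j/\kappa}\le n\le Cx^{j/\kappa}$ and $|\nu|\le C/x$. We integrate \eqref{nG} from $x$ to $y_0$. Since $j<\kappa$ and $G(t,y_0)\ge-\sigma a(t,y_0)$, we obtain
\[
-n(x)G(t,x)\le Cx^{j/\kappa-1}+Ca(t,y_0).
\]
Put $Q(t)=1+a(t,y_0)$, which is increasing in $t$. Dividing by $n(x)$, we find that
\[
\sigma a(\tau,x)\le\frac{m_0(x)\,b(\tau,x)}p+\frac{CQ(t)}x,\qquad 0<\tau\le t .
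\]
Now average over $\tau\in(0,t)$ with respect to the probability measure $\rho^p\,d\tau/b(t,x)$. The average of $a$ is $\bar a(t,x)$, and the average of $b$ is $b(t,x)/2$. Thus
\[
\sigma\bar a\le\frac{m_0b}{2p}+\frac{CQ}x .
\]
Substituting this into \eqref{betax} gives, for some constant $C_1>0$,
\[
\beta_x\ge\frac\kappa2m_0-\frac{C_1Q}x\,\beta .
\]
At a fixed time $t$ it follows that $(x^{C_1Q}\beta)_x\ge c\,x^{j+C_1Q}$. Integrating from $0$ to $x$, we conclude that
\[
\beta(t,x)\ge\frac{c\,x^{j+1}}{j+1+C_1Q(t)} .
\]
Since $Q\ge1$ and $b=1/\beta$, the lemma follows. \qed

\end{document}
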